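\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp semi-global existence in nonconservative\\ nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

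\begin{abstract}
We study the equation $-iu_t=\triangle u+u^pf(u)$ on a torus, for which Jaquette, Lessard and Takayasu proved that data close to a constant give semi-global solutions converging to zero. For $p=2,3$, on the circle and on almost every rectangular torus, we remove the closeness hypothesis: small multiples of any profile are forward global and decay, locally uniformly in the profile, provided its mean avoids the blowup rays of the homogeneous equation. For the pure power this condition on the mean is necessary, and the statement is false for every $p\ge4$. We also find the sharp order of the distance from a constant to the nearest blowup datum with the same mean. For the quadratic equation on the circle this distance obeys a square root law, whose constant we compute. As a consequence, all sufficiently small multiples of any real profile are homoclinic to zero. The proofs combine a $2$-adic triangular structure of the resonances with an a priori bound for holomorphic families of solutions.
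\end{abstract}

\centerline{{\bf AMS subject classifications}}
\medskip
\centerline{35B40, 35B44, 35Q55, 37L10}

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger (NLS) equations
\begin{equation}\label{eq:NLS}
-iu_t=\triangle u+u^pf(u),\qquad x\in\T^d=\prod_{j=1}^d\R/\tfrac{2\pi}{\omega_j}\Z,
\end{equation}
where $p\ge2$ is an integer, $\omega_j>0$, and $f$ is a convergent power series in $u$ and its conjugate $u^*$ with $f(0)\ne0$. Two cases receive special attention: the pure power
\begin{equation}\label{eq:power}
-iu_t=\triangle u+u^p,
\end{equation}
and the quadratic equation on the circle
\begin{equation}\label{eq:quad}
-iu_t=u_{xx}+u^2,\qquad x\in\R/\tfrac{2\pi}{\omega}\Z .
\end{equation}
Smallness alone does not give global existence, since arbitrarily small constants blow up under \eqref{eq:power}. Jaquette, Lessard and Takayasu \cite{JLT} showed that data close to a nonzero constant exist for all positive or all negative time and converge to zero. We ask how much closeness is really needed. Theorem \ref{thm:directions} shows that for small data none is needed when $p\le3$ and the torus is generic. Theorem \ref{thm:radius} shows that it is needed when $p\ge4$, and gives its sharp order. Theorem \ref{thm:quad} gives the exact threshold for \eqref{eq:quad}.

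Periodic NLS without gauge invariance depend strongly on the form of the nonlinearity. For $|u|^p$ the mean is monotone and blowup is typical \cite{Oh,FG}. For \eqref{eq:quad}, Cho, Okamoto and Sh\=oji \cite{COS} conjectured from simulations that all real data are global, and \cite[Section 6]{JLT} asks whether they converge to zero. Jaquette \cite{J1} solved \eqref{eq:power} on nonnegative Fourier modes, where he found quasiperiodic solutions and blowup. In \cite{J2} he gave numerical evidence that some real data blow up, and conjectured that these form the strong stable manifold of zero for $u_t=u_{xx}+u^2$. Fiedler and Stuke \cite{FS} proved blowup of real data when a constant is added to the nonlinearity. For general data of size $\eps$, the only lifespan bound for \eqref{eq:quad} that we know of is the elementary one of order $\eps^{-1}$, see \cite{FMS}.

We use the spaces of \cite{JLT}. Let $e_k(x)=\exp(i\sum_j\omega_jk_jx_j)$ and $|k|=\sum_j|k_j|$. For $\nu\ge1$, the weighted Wiener algebra $A_\nu$ consists of the functions $u=\sum_k\hat u(k)e_k$ with
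\[
\|u\|=\sum_{k\in\Z^d}|\hat u(k)|\nu^{|k|}<\infty .
\]
We write $\Pi_0u=\hat u(0)$ for the mean, $\Pi=I-\Pi_0$, and $A^0_\nu=\Pi A_\nu$. Solutions are mild solutions in $A_\nu$. They are unique and continue while the norm stays bounded (and within the range of convergence of $f$). For \eqref{eq:power} they depend holomorphically on the data. A datum is \emph{forward global} if its solution exists for all $t\ge0$. Put
\[
\Sigma_\pm=\{z\in\C:\ \pm if(0)z^{p-1}\in[0,\infty)\}.
\]
For \eqref{eq:power}, the nonzero points of $\Sigma_+$ and $\Sigma_-$ are the constants which blow up in positive and negative time. Note that $\Sigma_+\cap\Sigma_-=\{0\}$.

Theorem 1.3 of \cite{JLT} treats \eqref{eq:power} with data $z_0+u_0$, where $\operatorname{Im}z_0^{p-1}\ge0$ for forward time and
\begin{equation}\label{eq:JLT}
\|u_0\|<C_p|z_0|,\qquad C_p=\exp\Big\{-\frac\pi2\,\frac{2^p-p-1}{p-1}\Big\}.
\end{equation}
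Theorem 1.4 of \cite{JLT} treats \eqref{eq:NLS} when $|z_0|<c$ and $\|u_0\|<c|z_0|^{p-1}$. Thus the known basin of zero lies in a narrow cone about the constants. The following notion describes the largest cone that one could hope for.

\begin{definition}
A profile $\varphi\in A_\nu$ is a \emph{forward stable direction} if there are $\eps_0>0$ and a neighborhood of $\varphi$ such that, for $0<\eps<\eps_0$ and $\psi$ in that neighborhood, the solution with datum $\eps\psi$ exists for all $t\ge0$ and tends to $0$. \emph{Backward stable directions} are defined in the same way with $t\le0$.
\end{definition}

\begin{theorem}\label{thm:directions}
Consider \eqref{eq:NLS}, fix $\nu\ge1$, and assume one of the following.
\begin{itemize}
\item[(H1)] $p\in\{2,3\}$ and $\omega_1^2,\dots,\omega_d^2$ are linearly independent over $\Q$.
\item[(H2)] $p=d=2$ and $\omega_1/\omega_2\notin\Q$.
\end{itemize}
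Then every $\varphi\in A_\nu$ with $\hat\varphi(0)\notin\Sigma_+$ is a forward stable direction. The solutions in question satisfy
\begin{equation}\label{eq:rates}
|\zeta(t)|\le K|t|^{-1/(p-1)},\qquad\|u(t)-\zeta(t)\|\le K|t|^{-p/(p-1)},
\end{equation}
where $\dot\zeta=i\zeta^pf(\zeta)$, $\zeta(0)=\Pi_0u(0)$, and $K$ depends on the solution. For \eqref{eq:power} there are no other forward stable directions. The same holds in backward time with $\Sigma_-$.
\end{theorem}

The condition on $\omega$ in (H1) holds for every circle and for almost every $\omega$. Under (H1) or (H2), small multiples of \emph{every} profile with nonzero mean are therefore semi-global. If the mean avoids $\Sigma_+\cup\Sigma_-$, they are homoclinic to zero. So the open set of homoclinic data in \cite[Theorem 1.5]{JLT} can be taken to contain initial segments of an open and dense set of rays.

Next we measure the size of the basin for \eqref{eq:power}. For $z_0\notin\Sigma_+$, let $\zeta$ solve $\dot\zeta=i\zeta^p$ with $\zeta(0)=z_0$. Set $\vartheta=(p-1)\arg z_0$ and
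\begin{equation}\label{eq:delta}
M(z_0)=\max_{t\ge0}|\zeta(t)|,\qquad
\delta(z_0)=\frac{|z_0|^p}{M(z_0)^{p-1}}=
\begin{cases}|z_0|,&\sin\vartheta\ge0,\\ |z_0||\cos\vartheta|,&\sin\vartheta<0.\end{cases}
\end{equation}
The number $\delta(z_0)$ is comparable to $\dist(z_0,\Sigma_+)$, and equals it if $p=2$. In the sectors treated in \cite{JLT} one has $M=\delta=|z_0|$. Define
\[
\rho(z_0)=\inf\{\|u_0\|:\ u_0\in A_\nu^0,\ z_0+u_0\text{ is not forward global}\}.
\]
Each lower bound on $\rho$ below is proved together with convergence to zero. Constants $c,C$ may depend on $p,d,\omega,\nu,f$, but not on $z_0$.

\begin{theorem}\label{thm:radius}
Consider \eqref{eq:power} with any $p\ge2$, $d\ge1$, $\omega$ and $\nu\ge1$. Let $z_0\notin\Sigma_+$.
\begin{itemize}
\item[(a)] If $\|u(0)-z_0\|<\dfrac{\delta(z_0)}{(1+\pi)(p-1)}$, then $u$ exists for $t\ge0$ and $\|u(t)-\zeta(t)\|\le\dfrac{\delta(z_0)}{p-1}\Big|\dfrac{\zeta(t)}{z_0}\Big|^p$.
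\item[(b)] We have $\rho(z_0)\le C\delta(z_0)$ in each of the cases
\[
\text{(i) }p\ge4;\qquad\text{(ii) }\omega_j/\omega_{j'}\in\Q\text{ for some }j\ne j';\qquad\text{(iii) }p=3,\ \nu=1.
\]
If $p=3$ and $\nu>1$, then $\rho(z_0)\le C_\gamma\delta(z_0)(1+M(z_0)^{-\gamma})$ for every $\gamma>0$.
\item[(c)] In cases (i) and (ii), some trigonometric polynomial with mean $z_0$ is not a forward stable direction.
\end{itemize}
\end{theorem}

Part (a) covers every nonzero forward global constant. It improves \eqref{eq:JLT} for all $p$, replacing a doubly exponentially small constant by one of order $1/p$. That order is optimal because $\dist(1,\Sigma_+)=\sin\frac{\pi}{2(p-1)}$. By part (c), on the circle and on almost every torus the conclusion of Theorem \ref{thm:directions} holds for \eqref{eq:power} if and only if $p\le3$. For $p=d=2$ it holds if and only if $\omega_1/\omega_2$ is irrational.

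For \eqref{eq:quad} the basin is much larger. Here $\Sigma_+=-i[0,\infty)$, and the role of the mean is taken by
\begin{equation}\label{eq:Z}
Z(u)=\hat u(0)+\sum_{n\ge1}\frac{\hat u(n)\hat u(-n)}{\omega^2n^2}.
\end{equation}

\begin{theorem}\label{thm:quad}
Consider \eqref{eq:quad} and fix $\nu\ge1$.
\begin{itemize}
\item[(a)] For every $L>0$ there is $M_L>0$ with the following property. If $Z=Z(u(0))\notin\Sigma_+$ and
\[
M(Z)\le M_L,\qquad\|\Pi u(0)\|\le L\,\delta(Z)M(Z)^{-1/2},
\]
then $u$ exists for $t\ge0$ and $\|u(t)-Z/(1-iZt)\|=\cO(t^{-2})$. When $\operatorname{Im}Z\ge0$, the hypotheses read $0<|Z|\le M_L$ and $\|\Pi u(0)\|\le L|Z|^{1/2}$.
\item[(b)] As $z_0\to0$ along any ray other than $\Sigma_+$,
\[
\rho(z_0)=(2\nu\omega+o(1))\,\dist(z_0,\Sigma_+)^{1/2}.
\]
\item[(c)] For all $z_0\notin\Sigma_+$ and $\gamma>0$, with $\delta=\delta(z_0)$ and $M=M(z_0)$,
\[
c\,\delta\,(1+M^{-1/2})\le\rho(z_0)\le C_\gamma\,\delta\,(1+M^{-1/2-\gamma}).
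\]
\end{itemize}
\end{theorem}

Applying (b) on rays close to $\Sigma_+$ shows that one cannot take $\gamma=0$ in (c). Since $L$ in (a) is arbitrary, we reach real data with mean zero.

\begin{corollary}\label{cor:real}
For every real valued $\varphi\in A_\nu$ there is $\eps_0>0$ such that, for $0<\eps<\eps_0$, the solution of \eqref{eq:quad} with datum $\eps\varphi$ exists for all $t\in\R$ and is $\cO(1/|t|)$. For each $\theta>0$, the same conclusion holds for all sufficiently small real data with $|Z(u(0))|\ge\theta\|\Pi u(0)\|^2$.
\end{corollary}

This answers Questions 1 and 2 of \cite{JLT} at small amplitude along every real ray. It does not prove the conjecture of \cite{COS}, even in a small ball, because $\eps_0$ depends on $\varphi$. Formally, $\{Z=0\}$ is the quadratic approximation of the stable manifold in the conjecture of \cite{J2}. The corollary confines small real blowup data to the location predicted there, up to $o(\|\Pi u(0)\|^2)$.

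Several tools are borrowed. The change of variables \eqref{eq:change} is from \cite{JLT}. Averaging in the Wiener algebra follows \cite{CDS}, and the coordinatewise splitting of resonances on irrational tori appears in \cite{SW}. We use a normal form in the sense of Shatah \cite{Sh}; the underlying identity for $u^2$ on the circle is used in \cite{OS,FMS}. Lemma \ref{lem:universal} is a rescaling argument in the tradition of \cite{Za,PQS}. Blowup was deduced from the growth of series coefficients in \cite{J1}, and resonant cascades were proposed as a blowup mechanism in \cite{J2}.

Section \ref{sec:near} treats data near the homogeneous solutions. Section \ref{sec:resonant} studies the resonant system and proves the existence part of Theorem \ref{thm:directions}. Section \ref{sec:blowup} completes Theorems \ref{thm:directions} and \ref{thm:radius}, Section \ref{sec:quad} proves Theorem \ref{thm:quad}, and Section \ref{sec:open} records what is left open. We only argue in forward time, since $u(-t)^*$ solves \eqref{eq:NLS} with $f(z^*)^*$ in place of $f(z)$.

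\section{Semi-global existence near the homogeneous solutions}\label{sec:near}

Consider first \eqref{eq:power} and fix $z_0\notin\Sigma_+$. The function $q=i\zeta^{1-p}$ satisfies
\[
q(t)=|z_0|^{1-p}(\sin\vartheta+i\cos\vartheta)+(p-1)t,
\]
which gives the last equality in \eqref{eq:delta}. With $M=M(z_0)$ put
\begin{equation}\label{eq:change}
\mu=M^{p-1},\qquad\tau=\mu t,\qquad\zeta=M\eta,\qquad u=M(\eta+\eta^pw).
\end{equation}
A prime denotes $d/d\tau$. Then $\eta'=i\eta^p$, and $|\eta|$ attains its maximum $1$ at some $\tau_0\ge0$. The formula for $q$ gives $|\eta|^{-2(p-1)}\ge1+(p-1)^2(\tau-\tau_0)^2$, so
\begin{equation}\label{eq:int}
\int_0^\infty|\eta|^{2(p-1)}\,d\tau\le\frac{\pi}{p-1}.
\end{equation}
Equation \eqref{eq:power} becomes
\begin{equation}\label{eq:w}
w'=i\mu^{-1}\triangle w+i\sum_{m=2}^p\binom pm\eta^{m(p-1)}w^m,\qquad\|w(0)\|=\frac{\|u(0)-z_0\|}{\delta(z_0)}.
\end{equation}

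\begin{proof}[Proof of Theorem \ref{thm:radius}(a)]
In the sum $\sum_{m=2}^p\binom pm(p-1)^{-m}$ the first term is $\frac{p}{2(p-1)}$, and the ratio of successive terms is at most $\frac{p-2}{3(p-1)}$. So the sum is at most $\frac{3p}{4p-2}\le1$. Let $Y=(p-1)\|w\|$. The group $e^{it\triangle}$ is isometric on $A_\nu$, so while $Y\le1$ Duhamel's formula gives
\[
Y(\tau)\le Y(0)+(p-1)\int_0^\tau|\eta|^{2(p-1)}Y^2\,ds .
\]
By comparison and \eqref{eq:int}, $Y\le Y(0)/(1-\pi Y(0))$. This is less than $1$ if $Y(0)<1/(1+\pi)$. Hence $w$ is global and $\|w\|\le1/(p-1)$. Finally, $M|\eta|^p=\delta(z_0)|\zeta/z_0|^p$.
\end{proof}

For \eqref{eq:NLS} we assume from now on that $f(0)=1$, which is achieved by multiplying $u$ by a $(p-1)$-th root of $f(0)$. Let $S=\{q\ne0:|\arg q|<\pi/4\}$.

\begin{proposition}\label{prop:trap}
There is $\theta>0$ such that, if $0<|z|<\theta$, $iz^{1-p}\in S$ and $\|u(0)-z\|<\theta|z|$, then the solution of \eqref{eq:NLS} exists for $t\ge0$ and satisfies \eqref{eq:rates} with $\zeta(0)=z$.
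\end{proposition}

\begin{proof}
Now $q=i\zeta^{1-p}$ satisfies $\dot q=(p-1)f(\zeta)$, which is $p-1+\cO(\theta)$ while $|\zeta|\le\theta$. For small $\theta$, therefore, $q$ stays in the convex cone $S$ and $\frac{d}{dt}|q|\ge\frac12$ for all $t\ge0$. This proves the bound on $\zeta$.

Write $u=\zeta(1+h)$. Since $i\zeta^{p-1}=-1/q$, we have
\[
(qh)_t=i\triangle(qh)-\big[(1+h)^pf(\zeta+\zeta h)-(1+ph)f(\zeta)\big].
\]
While $\|h\|\le\theta$, the bracket has norm at most $C(\|h\|+|\zeta|)\|h\|$. By Gr\"onwall's inequality,
\[
\|qh\|(t)\le\|qh\|(0)\exp\Big\{C\int_0^t\frac{\|h\|+|\zeta|}{|q|}\,ds\Big\}\le\|qh\|(0)\,\Big|\frac{q(t)}{q(0)}\Big|^{4C\theta}.
\]
If $4C\theta\le\frac12$, then $\|h(t)\|\le\|h(0)\|\,|q(t)/q(0)|^{-1/2}<\theta$, so the solution is global. The integral above then converges as $t\to\infty$. Thus $qh$ is bounded, that is, $\|u-\zeta\|\le K|\zeta|^p$.
\end{proof}

\section{The resonant system and small initial data}\label{sec:resonant}

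Let $\langle k,l\rangle=\sum_j\omega_j^2k_jl_j$. For frequencies $k^1,\dots,k^m$ with sum $k$, put
\[
\Omega=\langle k,k\rangle-\sum_a\langle k^a,k^a\rangle=2\sum_{a<b}\langle k^a,k^b\rangle .
\]
The tuple is \emph{resonant} if $\Omega=0$. Define
\[
\cR_m(v_1,\dots,v_m)=\sum_{\Omega=0}\hat v_1(k^1)\cdots\hat v_m(k^m)\,e_k,\qquad\cR_m(v)=\cR_m(v,\dots,v).
\]
This multilinear map has norm at most $1$ on $A_\nu$. A resonant tuple with sum zero consists of zeros, so $\cR_m$ preserves $A_\nu^0$. Also, zero entries do not affect $\Omega$. Hence $W=\eta+\eta^pV$ solves the resonant system $W'=i\cR_p(W)$ whenever $\eta'=i\eta^p$ and
\begin{equation}\label{eq:V}
V'=i\sum_{m=2}^p\binom pm\eta^{m(p-1)}\cR_m(V).
\end{equation}
The next lemma is the reason that no smallness of $V$ is needed. By the spectrum of a function we mean the support of its Fourier coefficients.

\begin{lemma}\label{lem:complete}
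Assume (H1) or (H2), and let $\alpha_2,\dots,\alpha_p$ be continuous and integrable on $[0,\infty)$. Every solution of $V'=\sum_m\alpha_m\cR_m(V)$ with $V(0)\in A_\nu^0$ is global and bounded. If $V(0)$ has spectrum in a finite set $X$, then $V$ has spectrum in a finite set depending only on $X$.
\end{lemma}

\begin{proof}
Call a datum \emph{good} if its solution is global and bounded. By Gr\"onwall's inequality the good data form an open set, which contains $0$. Let $\Pi_\Gamma$ denote the projection onto frequencies in $\Gamma$.

Call a pair of subgroups $\Gamma'\subset\Gamma$ of $\Z^d$ \emph{triangular} if each resonant tuple in $\Gamma$ of length at most $p$ has at most one entry outside $\Gamma'$. For $V$ with spectrum in $\Gamma$, the equation then splits. The part $V_1=\Pi_{\Gamma'}V$ solves the same equation, and $V_2=V-V_1$ solves the \emph{linear} equation
\begin{equation}\label{eq:linear}
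V_2'=\sum_mm\,\alpha_m\cR_m(V_1,\dots,V_1,V_2).
\end{equation}
So $\Pi_\Gamma V(0)$ is good if $\Pi_{\Gamma'}V(0)$ is. Now let $\Gamma^0\supset\Gamma^1\supset\cdots$ be a chain of triangular pairs with intersection $\Gamma^\infty$. If $\Pi_{\Gamma^\infty}V(0)$ is good, then by openness so is $\Pi_{\Gamma^n}V(0)$ for large $n$. After $n$ linear steps, $\Pi_{\Gamma^0}V(0)$ is good. It remains to find such chains.

Under (H1), a tuple is resonant only if, for each $j$, the $j$-th coordinates of its entries satisfy
\begin{equation}\label{eq:e2}
n_1n_2+n_1n_3+n_2n_3=0,
\end{equation}
where $n_3=0$ for a pair. If two or three of the $n_a$ are odd, the left side is odd. By homogeneity, $\Gamma^n=\Z^{j-1}\times2^n\Z\times\{0\}^{d-j}$ is a chain of triangular pairs. Using these chains for $j=1,\dots,d$ in turn shows that $V(0)$ is good.

Under (H2) we may assume that (H1) fails. Then $\langle k,l\rangle$ is proportional to $ak_1l_1+bk_2l_2$, where $a,b$ are positive integers and $a/b$ is not a square. So there is a prime whose valuation $v$ satisfies $v(a)\not\equiv v(b)\bmod2$. Put
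\[
\Gamma^n=\{k:\ v(ak_1^2)\ge n,\ v(bk_2^2)\ge n\}.
\]
Let $k,l\in\Gamma^n\setminus\Gamma^{n+1}$, and say $n\equiv v(a)\bmod 2$. Then $v(bk_2^2)$ and $v(bl_2^2)$ exceed $n$, while $v(ak_1^2)=v(al_1^2)=n$. Hence $v(ak_1l_1)=n<v(bk_2l_2)$ and $\langle k,l\rangle\ne0$. This is a chain of triangular pairs from $\Z^2$ to $\{0\}$, which proves the first claim.

For the second claim, we show that the closure $\bar X$ of $X$ under resonant sums is finite. Under (H1) it suffices to treat $d=1$ and take a product of sets. So we have a single chain from $\Z^d$ to $\{0\}$. By triangularity, a resonant tuple with sum in $\Gamma^n$ has all its entries in $\Gamma^n$. Thus $\bar X\cap\Gamma^n\subset\{0\}$ for large $n$.

Suppose $Y=\bar X\cap\Gamma^{n+1}$ is finite. A new element of $\Gamma^n\setminus\Gamma^{n+1}$ is produced from an earlier one, $k$, by adding elements of $Y$ which are not all zero. For $d=1$, these elements determine $k$ by \eqref{eq:e2}. Under (H2) we add $k'\in Y\setminus\{0\}$ with $\langle k,k'\rangle=0$. Either $k\in X$, or $k$ was itself produced by adding some $l'\in Y\setminus\{0\}$, so that $\langle k,l'\rangle=\langle l',l'\rangle\ne0$. In the latter case $k'$ and $l'$ are independent and determine $k$. So only finitely many $k$ occur, and $\bar X\cap\Gamma^n$ is finite. Downward induction on $n$ finishes the proof.
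\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:directions}, sufficiency]
Let $\eta'=i\eta^p$ with $\eta(0)=\hat\varphi(0)\notin\Sigma_+$. The coefficients in \eqref{eq:V} are $\cO(\tau^{-2})$. By Lemma \ref{lem:complete}, the resonant solution $W=\eta+\eta^pV$ with $W(0)=\varphi$ is global and $V$ is bounded. With $\theta$ from Proposition \ref{prop:trap}, we can therefore fix $T$ such that
\begin{equation}\label{eq:enter}
i\eta(T)^{1-p}\in S,\qquad\|W(T)-\eta(T)\|<\theta|\eta(T)|.
\end{equation}
Write the solution with datum $\eps\psi$ as $u=\eps e^{it\triangle}U(\tau)$, where $\tau=\eps^{p-1}t$. On bounded sets,
\[
U'=N_\eps(\tau,U)+\cO(\eps),\qquad N_\eps(\tau,U)=i\sum e^{i\Omega\tau/\eps^{p-1}}\hat U(k^1)\cdots\hat U(k^p)e_k,
\]
and $N_\eps$ is Lipschitz in $U$ uniformly in $\eps$ and $\tau$. Apply the Riemann--Lebesgue lemma to each nonresonant tuple, and dominated convergence to the sum. This gives
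\begin{equation}\label{eq:avg}
\sup_{\tau\le T}\Big\|\int_0^\tau\big(N_\eps(s,W)-i\cR_p(W)\big)\,ds\Big\|\to0\qquad(\eps\to0).
\end{equation}
By Gr\"onwall's inequality, $U$ exists on $[0,T]$ for $(\eps,\psi)$ near $(0,\varphi)$, and $U(T)\to W(T)$ as $(\eps,\psi)\to(0,\varphi)$. The same argument for constant data gives $\eps^{-1}\zeta(\eps^{1-p}T)\to\eta(T)$. The conditions \eqref{eq:enter} are open, so Proposition \ref{prop:trap} applies at time $\eps^{1-p}T$ with $z=\zeta(\eps^{1-p}T)$.
\end{proof}

\section{Finite time blowup}\label{sec:blowup}

From here on $f\equiv1$. We first show that a holomorphic family of global solutions obeys an a priori bound. We then exhibit Taylor coefficients too large for that bound.

\subsection{An a priori bound for holomorphic families}

Let $D\subset\C$ be the closed unit disc, and let $|x|_\infty=\max_j|x_j|$.

\begin{lemma}\label{lem:universal}
Let $u(t,x,\lambda)$ be continuous for $t\in[0,1]$ and $(x,\lambda)$ in a neighborhood of $D^d\times D$, and holomorphic in $(x,\lambda)$. Suppose that $u_t=i(\sum_j\partial_{x_j}^2u+u^p)$, and that $|u(t,x,0)|\le B$ on $[0,1]\times D^d$, where $B\ge1$. Then $|u(0,0,\lambda)|\le CB(1-|\lambda|)^{-3}$, with $C$ depending only on $p$ and $d$.
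\end{lemma}

\begin{proof}
Let $\Lambda$ be the maximum of $(1-t)(1-|x|_\infty)^2(1-|\lambda|)^3|u|$ on $[0,1]\times D^d\times D$. We claim that $\Lambda\le CB$. If not, there is a sequence of solutions with $\Lambda/B\to\infty$; we omit the index. Let the maximum be attained at $(t_*,x_*,\lambda_*)$, and let $m\ge\Lambda$ be the value of $|u|$ there. After a rotation of $\lambda$, we have $0\le\lambda_*<1$. Put
\[
U(\tau,\sigma)=m^{-1}u\big(t_*+m^{1-p}\tau,\ x_*,\ \lambda_*+(1-\lambda_*)\sigma\big),\qquad0\le\tau\le\Lambda/2 .
\]
Here $\sigma$ ranges over the disc $\cD$ with center $-\lambda_*/(1-\lambda_*)$ and radius $1/(1-\lambda_*)$. Its distance to $\partial\cD$ is $\ell(\sigma)=(1-|\lambda|)/(1-\lambda_*)$.

For these $\tau$ we have $m^{1-p}\tau\le(1-t_*)/2$. By maximality, $|u|\le8m\,\ell(\sigma)^{-3}$ whenever $|x-x_*|_\infty\le(1-|x_*|_\infty)/2$. Cauchy's estimate in $x$ then gives
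\[
|U|\le8\ell^{-3},\qquad|U_\tau-iU^p|\le\frac{Cm^{1-p}}{(1-|x_*|_\infty)^2}\,\ell^{-3}\le\frac C\Lambda\,\ell^{-3}.
\]
Along a subsequence $\lambda_*$ converges, so $\cD$ tends to a disc or to the half-plane $\operatorname{Re}\sigma<1$. By the Arzel\`a--Ascoli theorem we may assume that $U$ converges locally uniformly. The limit is holomorphic in $\sigma$ and solves $U_\tau=iU^p$ for all $\tau\ge0$. Hence $H=iU(0,\cdot)^{p-1}$ omits $(0,\infty)$. Since $|H(0)|=1$, the open mapping theorem shows that $H$ omits $0$ too.

If the limit domain is a disc, then $H$ vanishes at its center because $B/m\to0$, a contradiction. If it is the half-plane, then $(-H)^{-1/2}$ has positive real part there. By the Schwarz--Pick lemma it is $\cO(|\sigma|)$ as $\sigma\to-\infty$ along the real axis. But $|U|\le8(1-\sigma)^{-3}$ forces its modulus to be at least $c|\sigma|^{3/2}$, again a contradiction.
\end{proof}

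\begin{corollary}\label{cor:bound}
Let $\psi_\lambda$ have spectrum in a fixed finite set and depend holomorphically on $\lambda$ near $D$, and let $0<r\le1$. Suppose that $\psi_\lambda(\cdot+y)$ is forward global for all $\lambda\in D$ and $y\in\C^d$ with $|\operatorname{Im}y|_\infty\le r$. Suppose also that for $\lambda=0$ these solutions have modulus at most $B$ on $[t_0,t_0+1]$. Then the solution $u_\lambda$ with datum $\psi_\lambda$ satisfies
\[
\sup_x|u_\lambda(t_0,x)|\le C(B+r^{-2})(1-|\lambda|)^{-3}.
\]
\end{corollary}

\begin{proof}
Let $u(t,y,\lambda)$ be the value at $x=0$ of the solution with datum $\psi_\lambda(\cdot+y)$. Existence up to time $t_0+1$ is an open condition, so $u$ is continuous, and holomorphic in $(y,\lambda)$, on a neighborhood of the stated set. For real $y$ it equals $u_\lambda(t,y)$. By the identity theorem it satisfies the equation, integrated in time, for complex $y$ also. Apply Lemma \ref{lem:universal} to $r^{2/(p-1)}u(t_0+r^2t,x_0+rx,\lambda)$ for each real $x_0$.
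\end{proof}

We mostly use the following special case. Let $\phi\in A_\nu^0$ have spectrum in $\{|k|\le n\}$. Suppose that $z_0+u_0$ is forward global whenever $\|u_0\|<R$ and the spectrum of $u_0$ lies in that of $\phi$. Then, for $0<\theta<1$, the solution with datum $z_0+\lambda\phi$ satisfies
\begin{equation}\label{eq:apriori}
\sup_{t\ge0,\ x}|u|\le C_\theta\,(M(z_0)+n^2)\qquad\text{if }\|\lambda\phi\|\le\theta R .
\end{equation}
Indeed, $\|\phi(\cdot+y)\|\le e^{Cn|\operatorname{Im}y|_\infty}\|\phi\|$, so the corollary applies on the disc $\|\lambda\phi\|\le\sqrt\theta R$ with $r=c_\theta/n$ and $B=M(z_0)$.

\begin{lemma}\label{lem:pole}
Let $0<r_0<R$, and let $h=\sum c_N\kappa^N$ with $|c_N|^{1/N}\to1/R_0$, where $R_0>r_0$. Suppose that, for a sequence $s\to0^+$, there are functions $h_s$ holomorphic on $|\kappa|\le R$ with $|h_s|\le C/s$ there and $|h_s-h|\le Cs^{1/2}$ on $|\kappa|\le r_0$. Then $R_0^3\ge r_0^2R$.
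\end{lemma}

\begin{proof}
Cauchy's estimate gives $|c_N|\le C(s^{1/2}r_0^{-N}+s^{-1}R^{-N})$. For $N=\lceil\frac32\log(1/s)/\log(R/r_0)\rceil$, both terms are $\cO((r_0^2R)^{-N/3})$. Let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:directions}, necessity]
Suppose that a forward stable direction $\varphi$ has mean $z\in\Sigma_+$. Such directions form an open set, so we may assume that $z\ne0$ and that $\varphi$ is a trigonometric polynomial. Put $\varphi_\kappa=z(1+\kappa)^{1/(p-1)}+\Pi\varphi$. There are $R,r\in(0,\frac12)$ such that $\eps\varphi_\kappa(\cdot+y)$ is forward global for $|\kappa|\le2R$, $|\operatorname{Im}y|_\infty\le r$ and all small $\eps$.

Let $T_*$ be the blowup time of the constant $z$, and choose $T<T_*$ with $R_0=T_*/T-1<R/4$. For $|\kappa|\le R_0/2$, the solution of $\eta'=i\eta^p$ with $\eta(0)=\Pi_0\varphi_\kappa$ exists on some $[0,T']$ with $T'>T$, and
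\[
\eta(T)/\eta(0)=h(\kappa)=\big(1-(1+\kappa)T/T_*\big)^{-1/(p-1)}.
\]
Apply Lemma \ref{lem:complete} with the coefficients cut off after $T'$. The resonant solution $W$ with datum $\varphi_\kappa$ exists on $[0,T']$ and has spectrum in a fixed finite set. By compactness it is bounded uniformly in $\kappa$. An integration by parts now shows that the left side of \eqref{eq:avg} is $\cO(\eps)$. Hence $U=W+\cO(\eps)$ on $[0,T']$, in every space $A_{\nu'}$.

Taking $\nu'$ large, we see that for $\kappa=0$ the complex translates of the solution are $\cO(\eps)$ up to time $\eps^{1-p}T+1$. By Corollary \ref{cor:bound}, $h_\eps(\kappa)=\Pi_0U(T)/\Pi_0\varphi_\kappa$ is $\cO(1/\eps)$ on $|\kappa|\le R$. It equals $h+\cO(\eps)$ on $|\kappa|\le R_0/2$. Lemma \ref{lem:pole} gives $R_0\ge R/4$, a contradiction.
\end{proof}

\subsection{Averaging with a rate}

Return to the variables \eqref{eq:change}. We consider functions with spectrum in a fixed subgroup on which $\Omega$ takes values in $c\Z$ for some $c>0$. Put
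\[
E(\tau)=e^{i\tau\triangle/\mu},\qquad\cL v=E(\tau)\big(E(-\tau)v\big)'=v'-i\mu^{-1}\triangle v .
\]
Let $\cB$ be an $m$-linear Fourier multiplier with a bounded symmetric symbol. Call it \emph{nonresonant} if the symbol vanishes where $\Omega=0$. In that case, dividing the symbol by $i\Omega$ gives a bounded multiplier $\cB^\sharp$. If $\chi(\tau)\in\C$ and $E(-\tau)v$ are $C^1$, termwise differentiation gives
\begin{equation}\label{eq:ibp}
\chi\cB(v)=\cL\big(\mu\chi\cB^\sharp(v)\big)-\mu\chi'\cB^\sharp(v)-m\mu\chi\,\cB^\sharp(v,\dots,v,\cL v).
\end{equation}

\begin{lemma}\label{lem:rate}
Let $c_0=1/(5(p-1))$. If $w$ and $V$ solve \eqref{eq:w} and \eqref{eq:V} with the same datum, of norm at most $c_0$, then $\sup_{\tau\ge0}\|E(-\tau)w-V\|\le C\mu$.
\end{lemma}

\begin{proof}
The proof of Theorem \ref{thm:radius}(a) applies to both equations, so $\|w\|,\|V\|\le1$ and $\|\cL w\|\le C$. Apply \eqref{eq:ibp} to $\cB(w)=w^m-\cR_m(w)$ and $\chi=\eta^{m(p-1)}$, noting that $|\chi|+|\chi'|\le C|\eta|^{2(p-1)}$. Since $\cR_m$ commutes with $E$, the function $E(-\tau)w$ satisfies the integral form of \eqref{eq:V} up to an error $\cO(\mu)$. Gr\"onwall's inequality and \eqref{eq:int} conclude.
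\end{proof}

\subsection{Resonant cascades}

\begin{proof}[Proof of Theorem \ref{thm:radius}(b) and (c)]
We take $w(0)=\lambda\phi$ for a trigonometric polynomial $\phi\in A_\nu^0$ with nonnegative coefficients. Suppose that $z_0+u_0$ is forward global whenever $\|u_0\|<R\delta(z_0)$ and the spectrum of $u_0$ lies in that of $\phi$. We must bound $R$. Let $w_N$ and $V_N$ be the coefficients of $\lambda^N$ in the solutions of \eqref{eq:w} and \eqref{eq:V}.

\emph{Step 1: $M$ bounded below.} The first coefficient is $w_1=E(\tau)\phi$. At a time when $|\eta|=1$, Cauchy's estimate and \eqref{eq:apriori} give $M\le C_\phi(M+1)/R$. Therefore, for all $p$ and all tori,
\begin{equation}\label{eq:largeM}
\rho(z_0)\le C(1+M^{-1})\,\delta(z_0).
\end{equation}
So we may assume that $M$ is small.

\emph{Step 2: leading coefficients.} Since $i\,d\tau=\eta^{-p}d\eta$, we have $V_1=\phi$ and
\[
V_N=\sum_{m=2}^p\binom pm\sum_{a_1+\dots+a_m=N}\int_{\eta(0)}^{\eta}\xi^{m(p-1)-p}\,\cR_m(V_{a_1},\dots,V_{a_m})\,d\xi .
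\]
By induction, $V_N$ is a polynomial in $\eta$ of degree at most $(N-1)(p-1)$. The coefficient $P_N$ of that power satisfies $P_1=\phi$ and
\[
P_N=\frac1{(N-1)(p-1)}\sum_{m=2}^p\binom pm\sum_{a_1+\dots+a_m=N}\cR_m(P_{a_1},\dots,P_{a_m}).
\]
All Fourier coefficients here are nonnegative, so any single resonance gives a lower bound. Fix $J\ge1$, and identify an integer $n$ with the frequency $(n,0,\dots,0)$.
\begin{itemize}
\item[(i)] If $p\ge4$, take $\phi=e_1+e_{-1}$ and $N_j=4^j$. The tuple $(n,n,n,-n)$ is resonant with sum $2n$. Let $b_j$ be the smaller of $\hat P_{N_j}(\pm2^j)$.
\item[(ii)] If two periods are commensurable, there are nonzero orthogonal frequencies $k^0,l^0$ of equal length. The same is then true of $k^{j+1}=k^j+l^j$ and $l^{j+1}=k^j-l^j$. Take $\phi=\sum_\pm(e_{\pm k^0}+e_{\pm l^0})$ and $N_j=2^j$. Let $b_j$ be the minimum of $\hat P_{N_j}$ on $\{\pm k^j,\pm l^j\}$.
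\item[(iii)] If $p=3$, put $n_j=3^j2^{J-j}$ and $N_j=2^{j+1}-1$, and take
\begin{equation}\label{eq:phiJ}
\phi=\phi_J=e_{n_0}+\sum_{j=0}^{J-1}2^{-j-1}e_{-n_j/2}.
\end{equation}
The tuple $(n_j,n_j,-n_j/2)$ is resonant with sum $n_{j+1}$. Let $b_j=\hat P_{N_j}(n_j)$.
\end{itemize}
In each case $b_0=1$ and $b_{j+1}\ge c^{j+1}b_j^{\,s}$ for $j<J$. Here $c\in(0,1)$ is independent of $J$, and $s=4$ in (i) and $s=2$ otherwise. Thus $s^{-J}\log b_J\ge(\log c)\sum_{j\ge0}(j+1)s^{-j-1}$. With $N=N_J\ge s^J$, there is a frequency $k$ with $\hat P_N(k)\ge c_1^N$.

\emph{Step 3: a time at which $V_N$ is large.} Along the orbit, $|\eta|$ takes every value in $[\frac12,1]$. A monic polynomial with roots $\xi_1,\dots,\xi_n$ has modulus at least $\prod_j\big||\eta|-|\xi_j|\big|$. By Chebyshev's extremal theorem, this product is at least $8^{-n}$ for some $|\eta|\in[\frac12,1]$. So there is a time at which $|\eta|\ge\frac12$ and $|\hat V_N(k)|\ge c_2^N$.

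\emph{Step 4: comparison.} In all three cases, $\Omega$ takes values in some $c\Z$ on the group generated by the spectrum of $\phi$, with $c$ independent of $J$. By Lemma \ref{lem:rate} and Cauchy's estimate,
\[
\|E(-\tau)w_N-V_N\|\le C\mu(\|\phi\|/c_0)^N .
\]
On the other hand, $M\eta^pw_N$ is the $N$-th Taylor coefficient of $u$, so \eqref{eq:apriori} with $\theta=\frac12$ bounds it. Let $n$ be the degree of $\phi$. Since $\mu\le M\le1$, at the time found in Step 3 we get
\begin{equation}\label{eq:key}
c_2^N\le CM\Big(\frac{\|\phi\|}{c_0}\Big)^N+\frac{Cn^2}{M}\Big(\frac{2\|\phi\|}{R}\Big)^N .
\end{equation}

In (i) and (ii), and in (iii) with $\nu=1$, we have $\|\phi\|\le C$ and $n\le CN^2$. So there is $K>1$, independent of $J$, with
\[
1\le MK^N+M^{-1}(K/R)^N .
\]
Choose the largest $J$ with $MK^{N_J}\le\frac12$. Since $N_{J+1}\le4N_J$, we have $M^{-1}\le2K^{4N}$, and hence $R\le4K^5$. If $p=3$ and $\nu>1$, keep $J$ fixed instead. For small $M$, \eqref{eq:key} gives $R\le C_JM^{-1/N_J}$, and $J$ is arbitrary. This proves (b).

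In (i) and (ii), $\phi$ does not depend on $J$. Applying the above to $\eps z_0$ for small $\eps$, we obtain blowup data $\eps(z_0+\psi_\eps)$ with $\psi_\eps$ bounded in a fixed finite dimensional space of trigonometric polynomials with mean zero. If $\psi$ is an accumulation point as $\eps\to0$, then $z_0+\psi$ is not a forward stable direction. This proves (c).
\end{proof}

\section{Proof of Theorem \ref{thm:quad}}\label{sec:quad}

On the circle, no two nonzero frequencies are resonant, and the effective nonlinearity of \eqref{eq:quad} is cubic. Let $\cC$ be the trilinear multiplier on $A_\nu^0$ with symbol
\[
\frac{1}{6\omega^2}\big(n_1^{-2}+n_2^{-2}+n_3^{-2}\big)
\]
on triples satisfying \eqref{eq:e2}, and with symbol $0$ elsewhere. With $\eta$ as in \eqref{eq:change}, consider
\begin{equation}\label{eq:G}
G'=-i\eta^4\cC(G).
\end{equation}

\begin{lemma}\label{lem:G}
For every $L>0$ there is $K_L$, independent of $\eta$, such that every solution of \eqref{eq:G} with $\|G(0)\|\le L$ is global and satisfies $\|G\|\le K_L$.
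\end{lemma}

\begin{proof}
The pairs $2^{n+1}\Z\subset2^n\Z$ are triangular for triples, as in Lemma \ref{lem:complete}. So $G_n=\Pi_{2^n\Z}G$ solves \eqref{eq:G}, and $\|\cC(G_n)\|\le4^{-n}\omega^{-2}\|G_n\|^3$. Since $\int|\eta|^4\le\pi$, there is $n=n(L)$ with $\|G_n\|\le2L$ for all time. Each $G_{j-1}-G_j$ solves a linear equation like \eqref{eq:linear}, so its norm is at most $L\exp(C\sup\|G_j\|^2)$. After $n$ steps we reach $G_0=G$.
\end{proof}

Let $\partial^{-1}$ be the multiplier with symbol $1/(i\omega n)$ for $n\ne0$ and $0$ for $n=0$. Then $Z(u)=\Pi_0u+\frac12\Pi_0(\partial^{-1}u)^2$. We apply \eqref{eq:change} with $z_0$ replaced by $Z=Z(u(0))$, and put
\[
\eps=M^{1/2},\qquad a=\Pi_0w,\qquad g=\eps\Pi w,\qquad F=\partial^{-1}g,\qquad Q=\Pi_0F^2,\qquad\beta=a+\tfrac12\eta^2Q .
\]
Thus $\mu=\eps^2$, and
\begin{equation}\label{eq:dict}
\Pi u=\eps\eta^2g,\qquad Z(u)=\zeta+M\eta^2\beta,\qquad\beta(0)=0,\qquad\|g(0)\|=\frac{\|\Pi u(0)\|}{\delta(Z)M^{-1/2}} .
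\end{equation}

\begin{proposition}\label{prop:nf}
For every $L>0$ there are $M_L,C_L>0$ such that, if $M\le M_L$ and $\|g(0)\|\le L$, then the solution is forward global and
\[
|\beta|+\|E(-\tau)g-G\|\le C_L\eps\qquad(\tau\ge0),
\]
where $G$ solves \eqref{eq:G} with $G(0)=g(0)$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:w} reads
\begin{equation}\label{eq:ag}
a'=i\eta^2a^2+i\eps^{-2}\eta^2\Pi_0g^2,\qquad\cL g=2i\eta^2ag+i\eps^{-1}\eta^2\Pi g^2 .
\end{equation}
On $A_\nu^0$ the multiplier $\cB(g)=g^2$ is nonresonant, with $\Omega=2\omega^2n_1n_2$ and $\cB^\sharp(g)=\frac i2F^2$. Setting $\cT(g)=F\,\partial^{-1}(g^2)$, we obtain from \eqref{eq:ibp}
\[
i\eps^{-2}\eta^2g^2=-\tfrac12\cL(\eta^2F^2)+i(\eta^3+2\eta^4a)F^2+i\eps^{-1}\eta^4\cT(g).
\]
Insert this in \eqref{eq:ag} and use $a=\beta-\frac12\eta^2Q$:
\begin{align}
\beta'&=i\eta^2\beta^2+i(\eta^3+\eta^4\beta)Q-\tfrac{3i}4\eta^6Q^2+i\eps^{-1}\eta^4\Pi_0\cT(g),\label{eq:beta}\\
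\cL\big(g+\tfrac\eps2\eta^2\Pi F^2\big)&=2i\eta^2\beta g-i\eta^4Qg+i\eta^4\Pi\cT(g)+i\eps(\eta^3+2\eta^4a)\Pi F^2.\label{eq:g}
\end{align}

Work on the maximal interval on which $|\beta|\le1$ and $\|g\|\le K_L+1$, and let constants depend on $L$. There $|\beta'|+\|\cL g\|\le C/\eps$. Call a term $h$ \emph{negligible} if $\|\int_0^\tau E(-s)h\,ds\|\le C\eps$ throughout the interval. Terms of size $\cO(\eps|\eta|^2)$ are negligible by \eqref{eq:int}. By \eqref{eq:ibp}, so is $\chi\cB(g)$ whenever $\cB$ is nonresonant and $|\chi|+\eps|\chi'|\le C|\eta|^2$.

A multiplier on $A_\nu^0$ with values in the constants is nonresonant, since then $\Omega=-\omega^2\sum n_a^2$. So the second and third terms on the right of \eqref{eq:beta} are negligible. To the last term apply \eqref{eq:ibp} with $\cB=\Pi_0\cT$ and $\chi=i\eps^{-1}\eta^4$, and substitute for $\cL g$ from \eqref{eq:ag}. Up to negligible terms, the result is $3\eta^6\cB^\sharp(g,g,\Pi g^2)$. This is a quartic multiplier with values in the constants, so it is negligible too. Hence $|\beta|\le\int_0^\tau|\eta|^2|\beta|+C\eps$, and $|\beta|\le C\eps$ by Gr\"onwall's inequality.

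The first and last terms on the right of \eqref{eq:g} are now $\cO(\eps|\eta|^2)$. The multiplier $Qg$ is nonresonant, because $\Omega=-2\omega^2n^2$ on $(n,-n,m)$. Only the resonant part of $\cT$ remains. On a resonant triple of nonzero integers, $n_3(n_1+n_2)=-n_1n_2$ and $\sum1/n_a=0$. So the symbol $-1/(\omega^2n_3(n_1+n_2))$ of $\cT$ symmetrizes to
\[
\frac1{3\omega^2}\sum_{a<b}\frac1{n_an_b}=-\frac1{6\omega^2}\sum_an_a^{-2}.
\]
Therefore $E(-\tau)g$ satisfies the integral form of \eqref{eq:G} up to $\cO(\eps)$, and Gr\"onwall's inequality gives $\|E(-\tau)g-G\|\le C\eps$. For small $\eps$, Lemma \ref{lem:G} shows that both bounds defining the interval are improved. Since $w$ is bounded on the interval, the interval is $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Part (a) follows from \eqref{eq:dict} and Proposition \ref{prop:nf}, since $u-\zeta=M\eta^2w$ with $w$ bounded.

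\emph{Lower bounds.} Let $u(0)=z_0+u_0$ with $u_0\in A_\nu^0$. Separating positive and negative frequencies in \eqref{eq:Z} gives
\[
|Z-z_0|\le\frac{\|u_0\|^2}{4\nu^2\omega^2}.
\]
For (b), write $z_0=s\xi$ with $\xi$ fixed and $\delta(\xi)=1$. Let $0<\theta<1$ and $\|u_0\|^2\le4\nu^2\omega^2\theta s$. Then $|Z-z_0|\le\theta s$, so $\delta(Z)$ and $M(Z)=|Z|^2/\delta(Z)$ are both comparable to $s$. Hence (a) applies for small $s$, with $L$ depending on $\theta$ and $\xi$.

For (c), let $\|u_0\|\le\nu\omega\,\delta M^{-1/2}$. Since $\delta\le|z_0|\le M$, we have $|Z-z_0|\le\delta/4$. So $\delta(Z)$ and $M(Z)$ are comparable to $\delta$ and $M$, and (a) applies if $M$ is small. For the remaining $M$, use Theorem \ref{thm:radius}(a).

\emph{Upper bound in (b).} Suppose that $\rho(s\xi)\ge2\nu\omega\sqrt{R's}$ for a sequence $s\to0$, where $R'>1$. Fix $1<R<R'$ and $T>0$, and consider
\[
u(0)=s\xi+2\omega\sqrt{s\kappa}\,\cos\omega x,\qquad h_s(\kappa)=s^{-1}Z\big(u(T/s)\big),\qquad|\kappa|\le R .
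\]
Changing the sign of the square root translates the solution and leaves $Z$ unchanged, so $h_s$ is holomorphic. By \eqref{eq:apriori} and Parseval's identity, $|h_s|\le C/s$. We have $Z(u(0))=s(\xi+\kappa)$. For $|\kappa|\le r_0<1$, Proposition \ref{prop:nf} applies as in the lower bound, and \eqref{eq:dict} gives $h_s=h+\cO(s^{1/2})$, where
\[
h(\kappa)=\frac{\xi+\kappa}{1-iT(\xi+\kappa)}=\frac iT+\frac{1}{T^2(\kappa+\xi+i/T)} .
\]
Lemma \ref{lem:pole} yields $|\xi+i/T|^3\ge r_0^2R$. Let $r_0\to1$ and take the infimum over $T$. Since $\dist(\xi,\Sigma_+)=1$, we get $1\ge R$, a contradiction.

\emph{Upper bound in (c).} By \eqref{eq:largeM} we may assume that $M$ is small. Fix $J$, and take data with mean $z_0$ and $g(0)=\lambda\phi_J$, with $\phi_J$ from \eqref{eq:phiJ}. The spectrum of $\phi_J$ contains no pair $\pm n$, so $Z=z_0$ for every $\lambda$. In the variable $\sigma=(\eta(0)^3-\eta^3)/3$, equation \eqref{eq:G} reads $dG/d\sigma=\cC(G)$. Hence, for small $\lambda$,
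\[
G=\sum_{N\text{ odd}}\lambda^N\sigma^{(N-1)/2}P_N,\qquad P_1=\phi_J,\qquad P_N=\frac2{N-1}\sum_{a_1+a_2+a_3=N}\cC(P_{a_1},P_{a_2},P_{a_3}).
\]
The symbol of $\cC$ is positive on resonant triples. So the cascade $(n_j,n_j,-n_j/2)$ gives $\hat P_N(3^J)>0$ for $N=2^{J+1}-1$.

The values of $\sigma$ at times when $|\eta|=1$ and $|\eta|=\frac12$ differ by at least $\frac7{24}$, so $|\sigma|\ge\frac17$ at one of them. Suppose that $\rho(z_0)\ge R\delta M^{-1/2}$. At that time, compare the $N$-th Taylor coefficients as in \eqref{eq:key}, using Proposition \ref{prop:nf} with $L=1$, the relation $\Pi u=\eps\eta^2g$, and \eqref{eq:apriori}. This gives
\[
1\le C_J\big(\eps+\eps^{-1}R^{-N}\big).
\]
For small $M$ it follows that $R\le C_JM^{-1/(2N)}$. Since $J$ is arbitrary, (c) is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
For real data $Z$ is real and $u(-t)=u(t)^*$. So the second assertion is Theorem \ref{thm:quad}(a) with $L=\theta^{-1/2}$; if $Z=0$, its hypothesis forces $u(0)=0$. For the first assertion, let $\varphi\ne0$ and note that
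\[
Z(\eps\varphi)=\eps\hat\varphi(0)+\eps^2\sum_{n\ge1}\frac{|\hat\varphi(n)|^2}{\omega^2n^2}.
\]
Whether or not $\hat\varphi(0)$ vanishes, $|Z(\eps\varphi)|\ge c_\varphi\eps^2$ for small $\eps$. So the second assertion applies.
\end{proof}

\section{Open Questions}\label{sec:open}

The results above leave the following points undecided.
\begin{enumerate}
\item What is the order of $\rho(z_0)$ when $p=2$, $d\ge2$ and no two periods are commensurable? We have only the lower bound of Theorem \ref{thm:radius}(a) and the upper bound \eqref{eq:largeM}.
\item For $p=2$, $d\ge3$ and for $p=3$, $d\ge2$, a null set of tori is covered by neither Theorem \ref{thm:directions} nor Theorem \ref{thm:radius}(c). Which of these satisfy the conclusion of Lemma \ref{lem:complete}?
\item For $p\ge4$, a profile with mean outside $\Sigma_+$ is a forward stable direction whenever the solution of \eqref{eq:V} is global and bounded, by the proof in Section \ref{sec:resonant}. Does the converse hold?
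\item Our blowup data are complex valued and are obtained by contradiction. Can they be identified explicitly, together with their blowup profiles?
\end{enumerate}

\end{document}
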